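\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{ALGEBRAIC AND DIFFERENTIALLY TRANSCENDENTAL CLOSED SETS OF PERMUTATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\qed}{\hfill \rule{1ex}{1ex}}
\newenvironment{proof}{{\bf Proof}: }{\qed\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

\begin{abstract}
The finitely based closed sets that avoid a given permutation are studied. Their generating functions are known to be algebraic if that permutation has length at most three. For every longer permutation, one of these sets is shown to have a generating function that satisfies no algebraic differential equation, and equality of their generating functions is shown to be undecidable. Both phenomena occur at growth rate at most $4.4$.
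\end{abstract}

\section{Introduction}

A good encoding of the permutations produced by a machine does more than count them. It also counts those that remain when any finite list of patterns is forbidden. This paper determines for which sets defined by one forbidden pattern such a general enumeration is possible.

Recall that a permutation \emph{involves} another if it has a subsequence in the same relative order, and \emph{avoids} it otherwise. A set of permutations is \emph{closed} if it contains everything involved in its members. Every closed set is the set $\A(B)$ of permutations avoiding all members of some set $B$. The smallest such $B$ is its \emph{basis}. Its \emph{generating function} is $\sum a_nx^n$, where $a_n$ counts its members of length $n$, and its \emph{growth rate} is $\limsup a_n^{1/n}$. Closed sets with equal generating functions are \emph{Wilf-equivalent}.

A series $F$ is \emph{differentially algebraic} if $P(x,F,F',\ldots,F^{(r)})=0$ for some non-zero polynomial $P$, and \emph{differentially transcendental} otherwise. The differentially algebraic series form a ring that contains the rational, algebraic and holonomic series.

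Albert, Atkinson and Ru\v{s}kuc \cite{AAR} used finite automata to find closed sets in which every finitely based closed subset has a rational generating function. They asked how far this could be extended to algebraic functions, and proposed the stack permutations $\A(312)$ as the next case. We now know that all finitely based closed subsets of $\A(312)$ \cite{AA} and of $\A(321)$ \cite{ABRV} have algebraic generating functions. By symmetry this covers all patterns of length three. Two problems suggest themselves.

\begin{itemize}
\item Does the same hold in $\A(\sigma)$ for some longer $\sigma$, perhaps with holonomic or differentially algebraic functions allowed? The obvious candidates are $\A(1342)$ and $\A(2413)$, whose own generating functions are algebraic \cite{Bon,Sta}.
\item Can we at least decide whether two finitely based closed subsets of $\A(\sigma)$ are Wilf-equivalent?
\end{itemize}

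We shall answer both questions negatively for \emph{every} $\sigma$ of length at least four. We shall also find such behaviour at growth rate at most $22/5$, not far above the growth rate $4$ of $\A(312)$ and $\A(321)$.

The closest earlier work is by Garrabrant and Pak \cite{GP}. They answered a question of Gessel by showing that a finitely based closed set need not have a holonomic generating function, and they proved that Wilf-equivalence modulo $2$ is undecidable. Explicit non-holonomic examples were found recently by Zinn-Justin \cite{ZJ} and Waite \cite{Wai}; see also \cite{DT} on differential transcendence. The example $\A(4123,4231,4312)$ of \cite{ZJ} concerns three of the seven symmetry types of length four, which include neither $1342$ nor $2413$.

We borrow two devices. From \cite{GP} comes the idea of simulating a machine and cancelling unwanted permutations by changing labels. Our cancellation is exact, whereas theirs is modulo $2$. From work on pattern matching \cite{JK,JOP} comes the use of nested pairs of points to carry information along a path of cells. The new difficulty is that a short forbidden pattern leaves little room to control stray points, so that one computation gives rise to infinitely many uncancelled permutations. We shall not try to exclude these. Instead we use finite automata to show that computations of a fixed length contribute a rational function. A machine with very sparse running times then gives a series that is too well approximated by rational functions.

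We end this section with the approximation theorem required, which is due to Kolchin \cite{Kol}. Write $\ord F$ for the least exponent occurring in $F$. The \emph{degree} of a rational function is the larger of the degrees of its numerator and denominator.

\begin{proposition}\label{kolchin}
If a power series $H$ is differentially algebraic, there is a constant $C$ such that $\ord(H-R)\le C(d+1)$ for every rational power series $R\ne H$ of degree at most $d$.
\end{proposition}
\begin{proof}
Choose an equation $P(x,H,\ldots,H^{(r)})=0$ in which $P(x,y_0,\ldots,y_r)$ has least total degree in the $y_i$. Let $b_i$ be $\partial P/\partial y_i$ evaluated at $H$. By minimality the $b_i$ are not all zero. Put $e=\min(\ord b_i-i)$. If $\Delta=R-H$ has order $N$ then
\[P(x,R,\ldots,R^{(r)})=\sum_i b_i\Delta^{(i)}+O(x^{2N-2r}).\]
The coefficient of $x^{N+e}$ in the sum is the lowest coefficient of $\Delta$ times a fixed non-zero polynomial in $N$. So, once $N$ exceeds a constant, the left side is non-zero and has order $N+e$. It is also a rational function of degree $O(d+1)$. Hence $N=O(d+1)$.
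\end{proof}

\section{Diagrams}

We regard a permutation as a set of points in the plane. In this section we define the permutations that will record the history of a queue.

\subsection{Three tracks}

A \emph{track} is a sequence of strips $L_0,L_1,\ldots$, where $L_j$ is vertical for odd $j$ and horizontal for even $j$. Each strip is specified by an open interval of the appropriate axis and a direction along that interval. We use three tracks.

\begin{description}
\item[A.] The interval of $L_j$ is $(-j-1,-j)$, directed negatively.
\item[B.] The interval is $(j,j+1)$. It is directed positively if $j\equiv0,3\pmod4$ and negatively otherwise.
\item[C.] The interval is $(-\frac1{j+1},-\frac1{j+2})$ if $j\equiv0,3\pmod4$ and $(\frac1{j+2},\frac1{j+1})$ otherwise. It is directed towards $0$.
\end{description}

The \emph{cells} are the rectangles $C_j=L_{j-1}\cap L_j$. They form staircases on tracks A and B, and an inward spiral on track C. Identify each interval with $\mathbb R$, respecting its direction. Let $[a,b]_j$ be the point of $C_j$ with coordinate $a$ across $L_{j-1}$ and coordinate $b$ across $L_j$.

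Let $m\ge1$ and $T=2m+1$. Partition $\{1,\ldots,2m\}$ into $s_1<\cdots<s_m$ and $e_1<\cdots<e_m$ with $s_i<e_i$ for all $i$. These are the times at which $m$ tokens enter and leave a queue. Put $s_0=s_{m+1}=1$ and $e_0=e_{m+1}=T$. For $0\le i\le m+1$ and $s_i\le t\le e_i$, associate with $(t,i)$ the four pairs of points
\begin{align*}
P_r&=\{[i-\tfrac r{10},\,i-\tfrac r{10}]_{4t-4+r},\ [i+\tfrac r{10},\,i+\tfrac r{10}]_{4t-4+r}\}\qquad(r=1,2,3),\\
P_4&=\{[i-0.4,\,i+0.05]_{4t},\ [i+0.4,\,i-0.05]_{4t}\}.
\end{align*}
Replace each point of each $P_3$ by a \emph{run}: any non-empty finite set of points $[a,a]_{4t-1}$ with $a$ within $0.01$ of the original coordinate. Finally add the \emph{guards} $[a,a]_j$, for $a\in\{-2,-1,m+2,m+3\}$ and odd $j\le4T+1$. Any permutation obtained in this way is a \emph{diagram}.

The pairs $P_4$ are called \emph{blocks}. A block is a decreasing pair with consecutive values. The points horizontally between its two points are exactly those of the corresponding two runs.

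\begin{lemma}\label{avoid}
Diagrams have the following properties.
\begin{center}
\begin{tabular}{c|l|l}
track & patterns avoided & the blocks are exactly\\ \hline
{\rm A} & $4321,\ 4312,\ 4231,\ 2431$ & the final pairs of occurrences of $321$\\
{\rm B} & $4123$ & the initial pairs of occurrences of $4312$\\
{\rm C} & $3142,\ 3412$ & the initial pairs of occurrences of $2143$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
A block in $C_{4t}$ extends to the stated occurrence by adding guards. On track A use a guard at the left of $C_{4t-1}$. On track B use one at the right of $C_{4t-1}$ and one at the bottom of $C_{4t+1}$. On track C use the two at the right of $C_{4t-1}$. We check the other assertions separately for each track.

\emph{Track A.} The odd cells lie above the line $y=x$ and their points form an increasing sequence. The even cells lie below it, and the only inversions among their points are blocks. A point below the line is never north-west of a point above it. So the last two entries of any $321$ lie below the line and form a block. An occurrence of $4321$, $4312$ or $4231$ would therefore give two blocks with a common point. In $2431$ the pair $31$ would be a block whose values are not consecutive.

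\emph{Track B.} The even cells lie above $y=x$, and the only inversions among their points are blocks. The odd cells lie below it. Each of them is decreasing and lies south-west of the next. Hence the points south-east of a point in an odd cell form a decreasing sequence. In a $4312$, therefore, the entry $3$ lies above the line. So does the entry $4$, and these two form a block.

Now let $p$ lie in an even cell $C_j$. The points south-east of $p$ lie in $C_{j-1}$ or $C_{j+1}$, except possibly for a point $q$ forming a block with $p$. Since $p$ and $q$ have consecutive values, $q$ is north-west of those in $C_{j+1}$. The points south-east of $p$ thus form two decreasing sequences, and $4123$ is avoided.

\emph{Track C.} Let $I$ be the set of points in the south-west and north-east quadrants, and $D$ the set of remaining points. Then $D$ is decreasing. The only inversions in $I$ are the blocks, which lie in the south-west quadrant. At most one of the two inversions of a $2143$ meets $D$, so one of them is a block. If the second is a block, then the first also lies in the south-west quadrant and is a block.

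A block within an occurrence of $3412$ or $3142$ could only be the pair $32$. The entry $1$ would then be horizontally between its points and below them, whereas all such points lie above the block. So an occurrence contains no block, and it splits into an increasing part in $I$ and a decreasing part in $D$. No such splitting of $3412$ exists.

For $3142$ we must have $1,4\in I$ and $3,2\in D$. As $3$ is south-west of $4$ and $2$ is north-east of $1$, the entries $3,1,2,4$ lie in the north-west, south-west, south-east and north-east quadrants respectively. Let their cells be $C_a,C_b,C_c,C_d$. Since $3$ is left of $1$, the strip $L_a$ is at least as far out as $L_{b-1}$, so $a<b$. Likewise $b<c$ because $1$ is below $2$, $c<d$ because $2$ is right of $4$, and $d<a$ because $4$ is above $3$. This is impossible.
\end{proof}

The seven avoided patterns in Lemma \ref{avoid} represent all seven symmetry types of length four. From now on we fix one of the tracks.

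\subsection{Nodes and links}

We need a description of blocks that makes sense in any permutation. A \emph{node} is a pair $P_4$, of the form given in the last column of Lemma \ref{avoid}, for which there are pairs $P_1,P_2,P_3$ such that
\begin{enumerate}
\item both points of $P_3$ are horizontally between those of $P_4$;
\item both points of $P_2$ are vertically between those of $P_3$, and neither is horizontally between those of $P_4$;
\item both points of $P_1$ are horizontally between those of $P_2$.
\end{enumerate}
The points mentioned in this definition, at most ten in all, form a \emph{witness} for the node. Its \emph{slot} is the set of all points horizontally between those of $P_4$. There is a \emph{link} $u\to v$ between two nodes if $u$ lies vertically between the points of $P_1$ in a witness for $v$. We order nodes by the position of their leftmost points, reading from right to left on track A and from left to right otherwise.

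In a diagram the nodes are exactly the blocks, and we name them $(t,i)$. Condition 2 forces $P_3$ to take one point from each run, and then $P_2$ and $P_1$ are the pairs so named in the construction. The order of the nodes is lexicographic, and the links are $(t,i)\to(t+1,i)$.

We say that $(t,i)$ is in \emph{row} $t$. Its \emph{kind} is \emph{left} if $i=0$, \emph{right} if $i=m+1$, and \emph{data} otherwise. Its \emph{status} is \emph{first} if $t=s_i$, \emph{last} if $t=e_i$, and \emph{middle} otherwise. A \emph{shape} is a kind together with a status.

\section{Simulating a queue}

A \emph{queue automaton} $Q$ has finitely many states, including an initial and a final state, and finitely many transitions. Each transition goes from one state to another, and either appends a specified letter to the queue or removes a specified letter from its front. A \emph{computation} is a non-empty executable sequence of transitions from the initial to the final state that starts and ends with an empty queue.

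Such automata simulate Turing machines by circulating the tape contents through the queue. In particular, it is undecidable whether $Q$ has a computation. We shall associate two closed sets with $Q$.

\subsection{Labels}

Fix an integer $c\ge400$, independent of $Q$. A \emph{label} consists of a shape and two bits $f,g$. If the kind is data, it also includes a letter. If the kind is left and the status is not last, it also includes a transition. List all the labels as $\lambda_0,\ldots,\lambda_K$.

A node \emph{has label} $\lambda_k$ if, for some witness, its slot contains at least $c+k$ points above $P_2$ and at least $c+K-k$ points below $P_2$. A permutation is \emph{admissible} if
\begin{enumerate}
\item[(A1)] every set of at most $c$ of its points has an order-preserving embedding in a diagram that takes each labelled node in the set to a node of the shape given by its label;
\item[(A2)] no slot has more than $2c+K$ points.
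\end{enumerate}

We use (A1) in the following way. Given a few nodes and other points, embed them in a diagram together with their witnesses. Nodes go to nodes and links to links, and shapes are preserved. Any equalities and order relations that are thereby forced in the diagram must hold in the original permutation. We call this a \emph{local argument}.

For example, local arguments give the following facts about an admissible permutation. Distinct nodes are disjoint. A node determines its pairs $P_1$ and $P_2$. Its slot consists of two runs, one above and one below $P_2$, each monotone and consecutive in both position and value. Distinct slots are disjoint, and no slot meets the $P_1$, $P_2$ or $P_4$ of any node. By (A2), a node has at most one label, and this label specifies the lengths of its runs exactly.

\begin{lemma}\label{relabel}
In an admissible permutation, change the lengths of the runs of a labelled node to those of another label of the same shape. The result is admissible and has the same length, nodes and links. The other nodes keep their labels, or remain unlabelled.
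\end{lemma}
\begin{proof}
Both runs have at least $c$ points before and after the change. So every set of at most $c$ points in either permutation has an order isomorphic counterpart in the other, differing only in the choice of points within each of these runs. In particular, witnesses correspond to witnesses. In the old permutation no $P_1$, $P_2$ or $P_4$ meets the runs, so the same is true in the new one. Thus nodes and links are unchanged. The other slots do not meet the runs, so they too are unchanged. Conditions (A1) and (A2) follow.
\end{proof}

Admissible permutations therefore fall into finite \emph{families}, whose members differ only in their bits. A family has exactly one member for each assignment of bits to its labelled nodes, and all its members have the same length.

Henceforth we ignore unlabelled nodes. A \emph{thread} is a maximal chain of linked nodes. Local arguments give three more facts.
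\begin{enumerate}
\item[(T1)] A node has at most one successor and one predecessor. A first node has no predecessor and a last node has no successor. If $u\to u'$ then $u<u'$ and the two nodes have the same kind. If also $v\to v'$ and $u<v$, then $u'<v'$.
\item[(T2)] There is at most one first left node and at most one first right node. For any node $w$ there is at most one link $u\to v$ of left nodes with $u<w<v$.
\item[(T3)] Among the data nodes between two linked left nodes, at most one has status first or last. If it is first it follows the others, and if it is last it precedes them.
\end{enumerate}

\subsection{Two closed sets}

Let $u\to v$ be a link of left nodes. If the transition of $u$ appends the letter $a$, a \emph{partner} of the link is a first data node with letter $a$ between $u$ and $v$. If the transition removes $a$, a partner is a last data node with letter $a$ between them. By (T3) a link has at most one partner.

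For $\epsilon\in\{0,1\}$, let $\X_\epsilon$ be the set of admissible permutations that satisfy the following conditions. Sums are taken modulo $2$.
\begin{enumerate}
\item[(Q1)] The transition of a first left node begins at the initial state. If $u\to v$ are left nodes, the transition of $u$ ends where that of $v$ begins, or at the final state if $v$ is last.
\item[(Q2)] Linked data nodes have the same letter.
\item[(E1)] Linked data nodes, and linked right nodes, have the same bits.
\item[(E2)] We have $f=0$ at every last node and $g=0$ at every first node.
\item[(E3)] If $u\to v$ has partner $w$, then $f(u)=f(v)+f(w)$ when $w$ is first, and $f(u)=f(v)+g(w)$ when $w$ is last.
\item[(E4)] If $u$ is a first left node and $w$ a first right node, then $f(u)+f(w)=\epsilon$.
\end{enumerate}

\begin{lemma}\label{basis}
The sets $\X_0$ and $\X_1$ are closed and finitely based. Their bases can be computed from $Q$.
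\end{lemma}
\begin{proof}
Nodes, links, labels and partners are all defined by the presence of a bounded number of points. So any violation of our conditions, including (A1) and (A2), is exhibited by a number of points bounded effectively in terms of $c$ and $K$. It persists when more points are added. It remains only to test the permutations up to that length. The test for (A1) uses the list of configurations of at most $c$ points, with shapes, that embed in diagrams. This finite list does not depend on $Q$, and may be built into the algorithm.
\end{proof}

Call a thread \emph{whole} if it runs from a first node to a last node. A \emph{frame} consists of a whole left thread and a whole right thread. By (T2) there is at most one frame. Its \emph{height} is the number of nodes in its left thread. A permutation is \emph{complete} if it has a frame and every link of that left thread has a partner lying on a whole thread. These notions, like (Q1) and (Q2), depend only on the family.

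\begin{lemma}\label{cancel}
Consider a family satisfying {\rm (Q1)} and {\rm (Q2)}. If it is complete, it meets $\X_0$ but not $\X_1$. Otherwise it has equally many members in $\X_0$ and $\X_1$.
\end{lemma}
\begin{proof}
We may assume that there are a first left node $u_1$ and a first right node $w_1$, since otherwise the family is incomplete and (E4) is vacuous. The solutions of (E1)--(E3) form a vector space over the field with two elements. It suffices to prove that the linear form $\phi=f(u_1)+f(w_1)$ vanishes on this space exactly when the family is complete.

Suppose it is complete. By (E1) and (E2), both bits vanish on all whole right and data threads. Working backwards along the left thread, (E2) and (E3) give $f(u_1)=0$. So $\phi=0$.

Suppose it is incomplete. We give a solution with $\phi=1$, in which all bits not mentioned are zero. If the thread of $w_1$ is not whole, put $f=1$ along it. Otherwise follow the thread $u_1\to u_2\to\cdots$ to the earliest node $u_t$ where one of the following happens:
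\begin{enumerate}
\item $u_t$ has no successor but is not last;
\item the link $u_t\to u_{t+1}$ has no partner;
\item this link has a partner $w$ whose thread is not whole.
\end{enumerate}
Put $f=1$ on $u_1,\ldots,u_t$. In the first two cases this is a solution. In the third, if $w$ is first then its thread has no last node, and we put $f=1$ along that thread. If $w$ is last then its thread has no first node, and we put $g=1$ along it. By (T1) and (T2) these additional non-zero bits enter only one instance of (E3), namely that for $u_t\to u_{t+1}$, which is now satisfied.
\end{proof}

\begin{lemma}\label{simulate}
There is a complete family of height $T$ satisfying {\rm (Q1)} and {\rm (Q2)} if and only if $Q$ has a computation of length $T-1$.
\end{lemma}
\begin{proof}
Given a computation, let $s_i$ and $e_i$ be the steps at which its $i$th token is appended and removed, and form the diagram. Choose the run lengths so that every node is labelled with its own shape, the left node $(t,0)$ carries the $t$th transition for $t<T$, and each data node carries the letter of its token. This diagram belongs to a family of the required sort.

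Conversely, take such a family, with whole left thread $u_1\to\cdots\to u_T$. For $t<T$, let row $t$ consist of the nodes between $u_t$ and $u_{t+1}$. By a local argument, if a data node in row $t$ has a successor then $t+1<T$ and the successor is in row $t+1$. Similarly, if it has a predecessor then $t>1$ and the predecessor is in row $t-1$.

Thus both ends of the thread of a partner lie in these rows, and by (T3) they are the partners there. This pairs the appending transitions with the removing ones. Each removal comes after its mate and, by (Q2), concerns the same letter.

Suppose one of these threads began before another and ended after it. By (T3) it would precede the shorter thread in the row where that one begins. By (T1) it would still do so in the row where that one ends, contrary to (T3). So tokens are removed in the order in which they were appended. With (Q1), this shows that the transitions of $u_1,\ldots,u_{T-1}$ form a computation.
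\end{proof}

\subsection{Frames of fixed height}

A complete permutation may contain any number of broken threads and stray points. The frame confines them well enough for a finite automaton to count them.

\begin{proposition}\label{rational}
The members of $\X_\epsilon$ with a frame of height $T$ have a rational generating function, which can be computed from $Q$ and $T$.
\end{proposition}
\begin{proof}
Let the frame of such a permutation $\pi$ be $u_1\to\cdots\to u_T$ and $w_1\to w_2\to\cdots$. We first describe the structure of $\pi$, and then encode it.

We claim that $u_t<w_t$ for $t\le T$, and $w_t<u_{t+1}$ for $t<T$. For $t=1$ this holds because any embedding as in (A1) puts both first nodes in row $1$. If it holds for some $t<T$, then an embedding of $u_t,w_t,u_{t+1}$ with their witnesses puts $w_t$ in the row of $u_t$. So $w_t$ is not last, and a further local argument gives the claim for $t+1$. Since $w_T>u_T$, the node $w_T$ is last.

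By the \emph{window} at $t$ we mean a choice of witnesses for those $u_s,w_s$ with $|s-t|\le3$. An embedding of a window takes these nodes to the left and right nodes of consecutive rows. It takes $u_1$ and $u_T$, when present, to the first and last rows.

The \emph{frame points} are the points of the pairs $P_1,P_2,P_4$ and the slots of the frame nodes. For $u_t$ and $w_t$, give these points the numbers $4t-3$, $4t-2$, $4t$ and $4t-1$ respectively. In a local argument each run may be represented by one of its points, since it is consecutive in position and value. Also, a point that is not among the points of a frame node cannot be mapped to a point of its image.

For $0\le j\le4T$, a local argument shows that the left frame points numbered $j$ or $j+1$ are separated from the right ones with those numbers by a strip parallel to $L_j$. Let $I_j$ be the largest such open strip, directed from the left thread towards the right thread. In a diagram this is the central part of $L_j$, and it contains only points belonging to data nodes. Embedding a window with at most ten more points gives the following.
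\begin{enumerate}
\item No frame point lies in $I_j$. Since the strips are bounded by frame points, distinct parallel strips are therefore disjoint.
\item Every point in $I_j$ lies in $I_{j-1}$ or $I_{j+1}$.
\item Order the points of $I_{j-1}\cap I_j$ across each of the two strips. Each point is in at most one pair on which these orders disagree. Hence they differ by disjoint transpositions of neighbours.
\end{enumerate}

Call a point \emph{inner} if it lies in some $I_j$, and \emph{outer} otherwise. We bound the number of outer points. The vertical lines through the frame points divide the plane into gaps. In a diagram, a gap is either one of the $I_j$ or contains at most eight points, all guards. Moreover, horizontally consecutive frame points of a diagram belong to the same row or to adjacent rows. This holds because, on each track, neighbouring strips among $L_1,L_3,\ldots,L_{4T-1}$ have indices differing by at most four.

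Now suppose a gap of $\pi$ contains nine points. Embed them together with the window of a frame point $p$ bounding the gap. The next frame point of the diagram on that side of the image of $p$, if there is one, belongs to a node in the image of the window. So the nine images lie in one gap of the diagram. This gap must be a central strip, and hence the original gap is one of the $I_j$. There are $2T(2c+K+6)$ frame points, so the number of outer points is effectively bounded.

There are thus finitely many possibilities for the pattern of the outer points, with the roles of the frame points indicated. We fix one of them, $\delta$. It determines the positions and directions of all the strips.

To encode the inner points, undo each transposition in statement 3 by exchanging the two coordinates across $I_j$, and mark the earlier of the two points. The two orders on each cell $I_{j-1}\cap I_j$ now agree. The orders across all the strips have a common linear extension, as we see by inserting the cells one at a time. Write the cell numbers $j$, with their marks, in this order.

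The resulting word is determined up to exchanges of adjacent letters whose numbers differ by at least two. Exactly one of the equivalent words has no factor $ab$ with $a\ge b+2$. Indeed the rule that exchanges such factors terminates, and it is confluent because two overlapping factors form a triple that can be sorted completely. We take this word as the encoding.

The word and $\delta$ determine $\pi$. Both orders of $\pi$ are first-order definable on the word, the outer points being finitely many constants. Two coordinates in the same strip are compared by comparing positions in the word, after passing to the other letter of a transposed pair where necessary. All other comparisons are specified by $\delta$.

By Lemma \ref{basis}, we can therefore write a first-order sentence saying that a word is in normal form, that its marks describe disjoint transpositions, and that it decodes to a member of $\X_\epsilon$ with the frame specified by $\delta$. The words satisfying a first-order sentence form an effectively regular language \cite{Buc}, and so have a computable rational generating function. We multiply this by $x^{|\delta|}$ and sum over $\delta$.
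\end{proof}

\section{Enumeration results}

We need one more ingredient, a machine whose computations are very sparse.

\begin{lemma}\label{sparse}
For every computable function $h$ there is a queue automaton with arbitrarily long computations such that, for arbitrarily large $N$, no computation has length in the interval $(N,h(N)]$.
\end{lemma}
\begin{proof}
Take a deterministic Turing machine that marks the squares it visits and runs for ever in phases. A phase that starts with $s$ squares visited continues until more than $\max(s,h(2^{2^s}))$ have been visited. No configuration repeats, so the machine makes at most $2^{O(s)}$ moves while confined to $s$ squares.

Simulate it by a queue automaton whose only choice is whether to empty the queue and stop at the end of a phase. Suppose a phase ends with $s$ squares visited, where $s$ is large, and put $N=2^{2^s}$. Computations that stop by then have length at most $N$. All others have length greater than $h(N)$.
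\end{proof}

\begin{theorem}\label{general}
Let $\Y$ be a finitely based closed set containing all the diagrams on one of the three tracks. Then
\begin{itemize}
\item[\rm (i)] some finitely based closed subset of $\Y$ has a differentially transcendental generating function;
\item[\rm (ii)] no algorithm decides, from their bases, whether two finitely based closed subsets of $\Y$ are Wilf-equivalent.
\end{itemize}
\end{theorem}
\begin{proof}
Choose $c$ at least as large as the length of every basis element of $\Y$. Then (A1) gives $\X_0,\X_1\subseteq\Y$ for every $Q$.

Let $H$ be the generating function of $\X_0$ minus that of $\X_1$. Let $H_T$ be the same difference, restricted to permutations with a frame of height $T$. By Lemmas \ref{cancel} and \ref{simulate},
\[H=\sum_T H_T,\]
each $H_T$ has non-negative coefficients, and $H_T\ne0$ exactly when $Q$ has a computation of length $T-1$. Clearly $\ord H_T\ge T$. In particular, $\X_0$ and $\X_1$ are Wilf-equivalent if and only if $Q$ has no computation. With Lemma \ref{basis}, this proves (ii).

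For (i), put $R_N=\sum_{T\le N+1}H_T$. By Proposition \ref{rational} this is rational and can be computed from $Q$ and $N$. Let $d(N)$ be its greatest degree as $Q$ ranges over the finitely many automata with descriptions of length at most $N$, or $0$ if there are none. The function $d$ is computable and does not depend on any particular automaton.

Take $Q$ from Lemma \ref{sparse}, with $h(N)=N(d(N)+1)$. For arbitrarily large $N$ the series $R_N$ has degree at most $d(N)$, differs from $H$, and satisfies
\[\ord(H-R_N)>N(d(N)+1).\]
By Proposition \ref{kolchin}, $H$ is differentially transcendental. Hence so is the generating function of at least one of $\X_0$ and $\X_1$.
\end{proof}

\begin{theorem}\label{main}
The following conditions on a permutation $\sigma$ are equivalent:
\begin{itemize}
\item[\rm (i)] $\sigma$ has length at most three;
\item[\rm (ii)] every finitely based closed subset of $\A(\sigma)$ has an algebraic generating function;
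\item[\rm (iii)] every such subset has a holonomic generating function;
\item[\rm (iv)] every such subset has a differentially algebraic generating function.
\end{itemize}
If $\sigma$ has length at least four, Wilf-equivalence of these subsets is undecidable.
\end{theorem}
\begin{proof}
That (i) implies (ii) is the result of \cite{AA,ABRV} quoted in the introduction. Plainly (ii) implies (iii), and (iii) implies (iv). If $\sigma$ has length at least four then, after applying a symmetry, it involves one of the seven patterns of Lemma \ref{avoid}. So $\A(\sigma)$ contains all the diagrams on some track, and Theorem \ref{general} applies.
\end{proof}

Two queues in parallel generate $\A(321)$. Adding the simplest bounded machine of \cite{AAR} is enough to destroy the good behaviour of that set.

\begin{corollary}
Both conclusions of Theorem \ref{general} hold for the permutations generated by a buffer that can exchange disjoint pairs of neighbouring tokens, followed by two queues in parallel.
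\end{corollary}
\begin{proof}
Let $\Y$ consist of the permutations in which the last two entries of every $321$ have consecutive values. This closed set is finitely based and contains the diagrams on track A. In a member of $\Y$, consider the entries that are not left-to-right maxima. Each inversion among them has consecutive values, and so these inversions are disjoint. Exchanging the values in each of them leaves a union of two increasing sequences. Hence the machine generates every member of $\Y$.
\end{proof}

Finally we show that the closed sets involved can be small.

\begin{theorem}
There is a finitely based closed set of growth rate at most $22/5$ whose generating function is differentially transcendental. Wilf-equivalence is undecidable even for finitely based closed sets of growth rate at most $22/5$.
\end{theorem}
\begin{proof}
It is enough to bound the number of admissible permutations $\pi$ of length $n$ on track C. Call a pair \emph{bad} if it begins an occurrence of $2143$. Bad pairs embed as blocks, so local arguments give three facts. A bad pair has consecutive values. Of two distinct bad pairs, one lies south-west of the other. A point horizontally between the points of a bad pair is above all bad pairs.

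Delete one point from each bad pair. The result avoids $2143$ and $3412$. By \cite{Sta,Atk}, such a permutation can be cut by a horizontal and a vertical line into four quadrants, of which the south-west and north-east are increasing and the other two are decreasing.

The surviving points of the bad pairs form an increasing sequence. It lies south-west of a surviving inversion, namely the one that completes the last bad pair to a $2143$. So none of these points is in the north-east quadrant, and all but at most the last two are in the south-west quadrant.

Restore the deleted points of all but the last three bad pairs. By the facts above, the south-west quadrant is now an increasing sequence of single points and decreasing pairs, and each pair has consecutive values. The three omitted points, and the choice of how many single points and pairs each quadrant contains, contribute only a polynomial factor to the count.

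It remains to choose the arrangement of the $s$ single points and $b$ pairs in the south-west quadrant, and the interleavings within the four half-planes. In the lower half-plane a pair counts as one object. We bound each interleaving by $\binom{k+l}{k}\le\theta^{-k}(1-\theta)^{-l}$, with the following values of $\theta$ and $1-\theta$.
\begin{center}
\begin{tabular}{l|ll}
left half & south-west $7/12$ & north-west $5/12$\\
upper half & north-west $6/11$ & north-east $5/11$\\
right half & north-east $1/2$ & south-east $1/2$\\
lower half & south-east $5/11$ & south-west $6/11$
\end{tabular}
\end{center}
After multiplying by $(5/22)^n$, each point outside the south-west quadrant contributes a factor $1$. A single point inside it contributes $5/7$, and a pair contributes $150/539$. As $5/7+150/539=535/539<1$, we have
\[\binom{s+b}{b}\left(\frac57\right)^s\left(\frac{150}{539}\right)^b\le1.\]
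Thus there are at most $n^{O(1)}(22/5)^n$ admissible permutations of length $n$.
\end{proof}

\section{Final remarks}

Theorem \ref{main} shows that, among the sets defined by one pattern, the programme of \cite{AAR} extends exactly as far as one stack and two parallel queues. The proof does not identify which of $\X_0$ and $\X_1$ has a differentially transcendental generating function, and their bases are enormous. It would be good to have an example in $\A(2413)$ with a short basis. Our method needs the freedom to forbid further patterns, and so says nothing about the generating function of a set such as $\A(1324)$ itself.

We do not expect $22/5$ to be the least growth rate at which these phenomena occur. A longer cycle of cells, with blocks in only one of them, should give a smaller value. Finding the true threshold seems to require a structure theory for the closed sets whose growth rates are a little above $4$.

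\end{document}
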